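\documentclass[12pt,reqno]{amsart}
\usepackage{amssymb,amsmath,amsthm}
\usepackage[margin=2cm]{geometry}

\def\R{\mathbb R}
\def\eps{\varepsilon}
\def\dd{\mathrm{d}}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\title[Advancing fronts with null slip: a short proof]{Advancing fronts for the thin-film equation with null slip: a short proof for all wetting regimes}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Durastanti and Giacomelli recently proved existence, uniqueness and asymptotics of advancing linear-log fronts for the thin-film equation with zero slip and a singular repulsive potential, in the regime of partial wetting. We give a short, self-contained proof of their theorem. The front is obtained from the contraction principle, applied directly on the half-line, and its far-field expansion from the integration of one identity. The argument needs no restriction on the spreading coefficient, so it also covers complete and dry wetting.
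\end{abstract}

\maketitle

\section{Introduction and results}

We study the ordinary differential equation
\begin{subequations}\label{front}
\begin{equation}\label{TW}
H^2\left(H_{yy}-P'(H)\right)_y=-U \quad\mbox{in $\R_+=(0,+\infty)$}.
\end{equation}
In lubrication theory \cite{ODB}, it governs the profile $H$ of a film which advances with constant speed $U>0$, without slipping, under the action of surface tension and of an intermolecular potential $P$. We place the contact line at the origin,
\begin{equation}\label{bc0}
H(0)=0,\qquad H>0 \ \mbox{ in $\R_+$},
\end{equation}
and we ask for the {\it linear-log} growth associated with the law of Voinov and Cox \cite{Voinov,Cox},
\begin{equation}\label{tanner}
\lim_{y\to+\infty}\frac{H_y^3(y)}{\ln y}=3U.
\end{equation}
Finally, we impose the contact-line condition proposed in \cite{DG2}:
\begin{equation}\label{clc}
\lim_{y\to0^+}\left(\tfrac12H_y^2(y)-P(H(y))\right)=\Theta_0.
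\end{equation}
\end{subequations}
Here $\Theta_0=\mu U-S$, where $\mu\ge0$ measures friction at the contact line and $S$ is the spreading coefficient, which is negative in partial wetting, zero in complete wetting and positive in dry wetting. Solutions to \eqref{front} are understood in the class $C^3(\R_+)\cap C([0,+\infty))$.

\medskip

Without a potential, a contact line cannot advance in the absence of slip \cite{HS,DD}. Spreading driven by a singular potential was discussed heuristically by de Gennes \cite{dG}, and was analysed formally and numerically in \cite{DG2} for $P(H)\approx H^{1-m}$, $m>1$. Durastanti and Giacomelli \cite{DG3} then solved \eqref{front} rigorously, under the restriction
\begin{equation}\label{partial}
\Theta_0>0,\qquad \inf_{\R_+}P+\Theta_0>0.
\end{equation}
For the corresponding fronts in models with slippage, see \cite{CG,GGO,GW}.

\medskip

Our aim is to give a simpler proof of the main result of \cite{DG3}. That result, \cite[Theorem 1.1]{DG3}, is the following statement with \eqref{partial} as an additional hypothesis. We write $a\sim b$ if $a/b\to1$.

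\begin{theorem}\label{T1}
Let $U>0$ and $\Theta_0\in\R$. Assume that $P\in C^2(\R_+)$ satisfies, for some $A>0$, $m>1$ and $p>1$,
\begin{subequations}\label{hp}
\begin{gather}
P(H)\sim\tfrac{A}{m-1}H^{1-m}\quad\mbox{as $H\to0^+$},\label{hp0}\\
P(+\infty)=P'(+\infty)=0,\qquad P''(H)=O(H^{-p-1})\quad\mbox{as $H\to+\infty$}.\label{hpinf}
\end{gather}
\end{subequations}
Then \eqref{front} has exactly one solution with $H_y>0$ in $\R_+$. At the contact line it satisfies
\begin{equation}\label{q0}
H(y)\sim\alpha y^{\frac2{m+1}},\quad H_y(y)\sim\tfrac{2\alpha}{m+1}y^{\frac{1-m}{m+1}}\quad\mbox{as $y\to0^+$},\qquad \alpha=\left(\tfrac{A(m+1)^2}{2(m-1)}\right)^{\frac1{m+1}},
\end{equation}
and in the far field, for some $B>0$,
\begin{equation}\label{qinf}
\tfrac1{3U}H_y^3(y(H))=\ln H-\tfrac13\ln\ln H+\ln B+O\left(\tfrac{\ln\ln H}{\ln H}\right)\quad\mbox{as $H\to+\infty$}.
\end{equation}
\end{theorem}

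\begin{remark}
The case in which \eqref{partial} fails, and in particular the case $\Theta_0\le0$, was left open in \cite{DG3}. As in \cite[Remark 1.2]{DG3}, \eqref{q0} shows that the dissipation $\int_0^1U^2H^{-1}\dd y$ is finite for all $m>1$, and that the energy $\int_0^1(\frac12H_y^2+P(H)-S)\,\dd y$ is finite for $m<3$. These conclusions therefore hold for every $S\in\R$.
\end{remark}

As in \cite{DG3}, we take the height as the independent variable and set
\begin{equation}\label{sost}
\psi(H)=\tfrac12H_y^2(y(H)),\qquad w=\psi-P.
\end{equation}
Then $w'(H)=H_{yy}-P'(H)$ and $H_y=\sqrt{2\psi}$, so that for profiles with $H_y>0$ conditions \eqref{TW} and \eqref{clc} are equivalent to
\begin{subequations}\label{red}
\begin{equation}\label{red-eq}
-H^2w''=\frac{U}{\sqrt{2(P+w)}}\quad\mbox{in $\R_+$},\qquad w(0)=\Theta_0.
\end{equation}
Of \eqref{tanner} we retain only the consequence
\begin{equation}\label{red-far}
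w(H)=o(H)\quad\mbox{as $H\to+\infty$}.
\end{equation}
\end{subequations}

The proof in \cite{DG3}, which is the only earlier one we know of, approximates the reduced problem on bounded intervals. Its core is a pair of upper and lower bounds which reproduce the size of $\psi$ at both ends, uniformly in the interval. Schauder's theorem and a diagonal argument then give a solution. For \eqref{qinf}, it is shown that $\psi$ is eventually increasing, and the reader is referred to the proof of \cite[Proposition 4.1]{GGO}.

\medskip

We replace all of these steps by two observations. First, if the singularity in \eqref{red-eq} is cut off, the right-hand side is nonincreasing and Lipschitz in $w$, say with constant $\lambda$. After adding $\lambda(w-\Theta_0)$ to both sides, the problem becomes a fixed point equation for a global contraction, with the explicit constant
$$
\frac{\lambda}{\lambda+\gamma(1-\gamma)}
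$$
in the norm $\sup H^{-\gamma}|\cdot|$, for a suitable $\gamma\in(0,1)$. No invariant set or compactness is needed, and the maximum principle shows that a small cut-off is never active. Second, the equation implies an exact identity, \eqref{identity} below, whose integration gives all the terms of \eqref{qinf} at once. Both observations are carried out in Section 2, and in Section 3 we return to $H(y)$.

\medskip

The devices used for existence are classical. Truncation and the addition of a linear term come from the method of sub- and supersolutions \cite{Sattinger,Amann}, and the use of a weighted norm to obtain a contraction goes back to Bielecki \cite{Bielecki}. Our uniqueness proof is a variant of the convexity argument in \cite[Theorem 2.1]{DG3}. The variable $s=\ln H$ and the form of the expansion \eqref{qinf} are taken from \cite{GGO}. No result of these papers is used in the proofs.

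\section{Well-posedness for \eqref{red}}

Throughout this section $U$, $\Theta_0$ and $P$ are as in Theorem \ref{T1}. Solutions to \eqref{red} are functions $w\in C^2(\R_+)\cap C([0,+\infty))$ with $P+w>0$ in $\R_+$.

\begin{theorem}\label{T-uniq}
Any two solutions to \eqref{red} coincide.
\end{theorem}

\begin{theorem}\label{T-ex}
Problem \eqref{red} has a solution $w$. The function $\psi=P+w$ satisfies $\inf_{\R_+}\psi>0$ and, for some $B>0$,
\begin{equation}\label{psi-inf}
\tfrac1{3U}(2\psi(H))^{3/2}=\ln H-\tfrac13\ln\ln H+\ln B+O\left(\tfrac{\ln\ln H}{\ln H}\right)\quad\mbox{as $H\to+\infty$}.
\end{equation}
\end{theorem}

Both proofs use the following form of the maximum principle.

\begin{lemma}\label{L}
Let $d\in C^2(\R_+)$ satisfy $\limsup_{H\to0^+}d(H)\le0$ and $d(H)=o(H)$ as $H\to+\infty$. If $d''\ge0$ wherever $d>0$, then $d\le0$ in $\R_+$.
\end{lemma}

\begin{proof}
Suppose that $\{d>0\}$ has a connected component $(a,b)$, $0\le a<b\le+\infty$. There $d$ is convex and $d(a^+)=0$, so $d(H)/(H-a)$ is positive and nondecreasing. But this quotient tends to zero as $H\to b$, whether $b$ is finite or not.
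\end{proof}

\begin{proof}[Proof of Theorem \ref{T-uniq}]
The right-hand side of the equation in \eqref{red-eq} decreases with $w$. Hence the difference $d=w_1-w_2$ of two solutions satisfies $d''>0$ wherever $d>0$, and Lemma \ref{L} gives $w_1\le w_2$. By symmetry, $w_1=w_2$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{T-ex}]
By \eqref{hp0}, there is $h>0$ such that $P+\Theta_0\ge1$ in $(0,h]$. By \eqref{hpinf}, $H^2P''$ is bounded in $[h,+\infty)$, so we may fix $\eps\in(0,1)$ such that
\begin{equation}\label{eps}
H^2P''(H)\le\frac{U}{\sqrt{2\eps}}\quad\mbox{for all $H\ge h$}.
\end{equation}
The function
$$
g(x)=\frac{U}{\sqrt{2\max\{x,\eps\}}},\qquad x\in\R,
$$
is positive, bounded, nonincreasing, and Lipschitz with constant $\lambda=U(2\eps)^{-3/2}$.

\medskip

\underline{Step 1: the contraction}. Let $\gamma=\frac12\min\{1,m-1\}$. We solve
\begin{equation}\label{trunc}
-H^2v''=g(P+\Theta_0+v)\quad\mbox{in $\R_+$}
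\end{equation}
in the Banach space
$$
X=\Big\{v\in C(\R_+):\ \|v\|:=\sup_{H>0}H^{-\gamma}|v(H)|<+\infty\Big\}.
$$
Write \eqref{trunc} as $-H^2v''+\lambda v=N(v)$, where $N(v)=\lambda v+g(P+\Theta_0+v)$. The difference quotients of $g$ lie in $[-\lambda,0]$, hence
\begin{equation}\label{N}
|N(v_1)-N(v_2)|\le\lambda|v_1-v_2|\quad\mbox{pointwise}.
\end{equation}
Moreover $N(0)\in X$, since it is bounded and, by \eqref{hp0}, is $O(H^{(m-1)/2})$ as $H\to0^+$. Thus $N$ maps $X$ into itself.

Define $k>1$ by $k(k-1)=\lambda$, so that $H^k$ and $H^{1-k}$ solve $-H^2v''+\lambda v=0$. For $f\in X$, variation of constants gives the function
$$
Rf(H)=\frac1{2k-1}\left(H^{1-k}\int_0^H\eta^{k-2}f(\eta)\,\dd\eta+H^k\int_H^{+\infty}\eta^{-k-1}f(\eta)\,\dd\eta\right),
$$
which belongs to $C^2(\R_+)$ and satisfies $-H^2(Rf)''+\lambda Rf=f$. Inserting $|f(\eta)|\le\|f\|\eta^\gamma$, we see that the integrals converge and that
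\begin{equation}\label{R}
\|Rf\|\le\frac1{2k-1}\left(\frac1{k-1+\gamma}+\frac1{k-\gamma}\right)\|f\|=\frac{\|f\|}{\lambda+\gamma(1-\gamma)}.
\end{equation}
By \eqref{N} and \eqref{R}, $R\circ N$ is a contraction of $X$. Its fixed point $v$ is a $C^2$ solution to \eqref{trunc}. Since $0<\gamma<1$, we have $v(0^+)=0$ and $v(H)=o(H)$ as $H\to+\infty$.

\medskip

\underline{Step 2: the cut-off is inactive}. Let $w=\Theta_0+v$ and $\psi=P+w$. Lemma \ref{L}, applied to the convex function $-v$, gives $v\ge0$. Therefore $d=\eps-\psi$ is negative in $(0,h]$. It is $o(H)$ at infinity, and at any point where $d>0$ we have $H>h$ and
$$
H^2d''\stackrel{\eqref{trunc}}{=}\frac{U}{\sqrt{2\eps}}-H^2P''\stackrel{\eqref{eps}}{\ge}0.
$$
Lemma \ref{L} now gives $\psi\ge\eps$ in $\R_+$. Hence $g(\psi)=U/\sqrt{2\psi}$, and $w$ solves \eqref{red}.

\medskip

\underline{Step 3: the far field}. In this step all quantities are regarded as functions of $s=\ln H$, a dot denotes $\dd/\dd s$, and asymptotic relations refer to $s\to+\infty$. Let $\theta=\sqrt{2\psi}$ and $q=\dot w=Hw'$. By \eqref{red-eq},
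\begin{equation}\label{system}
\theta\dot\theta=q+\dot P,\qquad \dot q=q-\frac U\theta,
\end{equation}
where $\dot P=HP'(H)=O(e^{-(p-1)s})$ by integration of \eqref{hpinf}. Since $w$ is concave in $H$ and satisfies \eqref{red-far}, we have $w'(+\infty)=0$. Integrating $w''$ from $H$ to $+\infty$ thus gives
\begin{equation}\label{q}
q(s)=\int_0^{+\infty}\frac{Ue^{-t}}{\theta(s+t)}\,\dd t.
\end{equation}
In particular $q$ is bounded, because $\theta\ge\sqrt{2\eps}$.

To find the leading order, let $z=w-q$. Then $\dot z=U/\theta>0$, and $\frac12\theta^2-z=P+q$ is bounded for $s\ge0$. If $z$ were bounded for $s\ge0$, so would be $\theta$, and $\dot z$ would have a positive lower bound, which is absurd. Hence $z\to+\infty$ and $\theta\sim\sqrt{2z}$. It follows that $\frac{\dd}{\dd s}(2z)^{3/2}=3U\sqrt{2z}/\theta\to3U$, and so
\begin{equation}\label{lead}
\theta^3\sim3Us.
\end{equation}
Now \eqref{q} gives $q=O(s^{-1/3})$, and \eqref{system} gives $\dot\theta=O(s^{-2/3})$. The derivative of $1/\theta$ is then $O(s^{-4/3})$, so by \eqref{system}, \eqref{q} and the mean value theorem
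$$
\dot q(s)=\int_0^{+\infty}Ue^{-t}\left(\frac1{\theta(s+t)}-\frac1{\theta(s)}\right)\dd t=O(s^{-4/3}).
$$

The two equations in \eqref{system} yield the identity
\begin{equation}\label{identity}
\frac{\dd}{\dd s}\left(\frac{\theta^3}3+U\ln\theta-\theta q\right)
=\theta(q-\dot q)-\dot\theta\left(q-\frac U\theta\right)+\theta\dot P
=U-\dot\theta\dot q+\theta\dot P.
\end{equation}
Its right-hand side is $U+O(s^{-2})$, and $\theta q=U+\theta\dot q=U+O(s^{-1})$. Integrating, we find $c\in\R$ such that
\begin{equation}\label{implicit}
\frac{\theta^3}{3U}+\ln\theta=s+c+O(s^{-1}).
\end{equation}
By \eqref{lead}, $\ln\theta=O(\ln s)$. Hence \eqref{implicit} gives $\theta^3=3Us\,(1+O(s^{-1}\ln s))$, that is,
$$
\ln\theta=\tfrac13\ln(3Us)+O(s^{-1}\ln s).
$$
Substituting this into \eqref{implicit} proves \eqref{psi-inf} with $B=(3U)^{-1/3}e^c$.
\end{proof}

\section{Proof of Theorem \ref{T1}}

It remains to undo the change of variables \eqref{sost}.

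\begin{proof}[Proof of Theorem \ref{T1}]
$\ $\smallskip

\underline{Existence}. Take $w$ and $\psi$ from Theorem \ref{T-ex} and set
\begin{equation}\label{F}
F(H)=\int_0^H\frac{\dd\eta}{\sqrt{2\psi(\eta)}}.
\end{equation}
Since $\inf\psi>0$, the integral is finite. Moreover $F\in C^3(\R_+)$, $F'>0$, and by \eqref{psi-inf}
\begin{equation}\label{F-inf}
\frac{H}{\ln H}\le F(H)\le H\quad\mbox{for large $H$}.
\end{equation}
Thus $H(y)=F^{-1}(y)$ is defined for all $y\ge0$, belongs to $C^3(\R_+)\cap C([0,+\infty))$, and satisfies \eqref{bc0} and $H_y=\sqrt{2\psi(H)}>0$. So \eqref{sost} holds, \eqref{red-eq} gives \eqref{TW} and \eqref{clc}, and \eqref{psi-inf} is \eqref{qinf}. By \eqref{F-inf}, $\ln H(y)\sim\ln y$ as $y\to+\infty$, hence \eqref{qinf} implies \eqref{tanner}.

Since $w$ is bounded near the origin, \eqref{hp0} and the definition of $\alpha$ give
$$
\sqrt{2\psi(H)}\sim\tfrac{2\alpha}{m+1}\left(\tfrac H\alpha\right)^{\frac{1-m}2},\qquad\mbox{whence}\qquad F(H)\sim\left(\tfrac H\alpha\right)^{\frac{m+1}2}\quad\mbox{as $H\to0^+$}.
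$$
As $y=F(H)$ and $H_y=\sqrt{2\psi(H)}$, these two relations prove \eqref{q0}.

\medskip

\underline{Uniqueness}. Suppose that $H$ solves \eqref{front} and that $H_y>0$. By \eqref{tanner}, $H_y\to+\infty$, so $H(y)\ge y$ for large $y$. In particular $H$ is a $C^3$ diffeomorphism of $\R_+$, and \eqref{sost} defines a function $w$ which satisfies \eqref{red-eq}. Again by \eqref{tanner},
$$
\psi(H(y))=O(\ln^{2/3}y)=o(H(y))\quad\mbox{as $y\to+\infty$},
$$
which together with $P(+\infty)=0$ gives \eqref{red-far}. By Theorem \ref{T-uniq}, $w$ is the solution used in \eqref{F}. The inverse of $H$ vanishes at the origin and has derivative $1/\sqrt{2\psi}$, so it equals $F$.
\end{proof}

\end{document}
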